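\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\tn}[1]{\|#1\|_{\T}}

\title{Locally convex Mackey groups that are not $g$-barrelled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct, in ZFC, a complete real locally convex space $E$ with the following properties:
\begin{enumerate}
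\item[(i)] $E$ is a Mackey group, that is, no other locally quasi-convex group topology with the same characters has an open set that is not open in $E$;
\item[(ii)] some weakly compact quasi-convex set of characters of $E$ is not equicontinuous;
\item[(iii)] the group $E\times\ell_\infty$ admits no Mackey topology.
\end{enumerate}
We also prove that a locally quasi-convex group is $g$-barrelled if and only if its product with every discrete abelian group is a Mackey group. Finally, for a classical topology on $\ell_1(\omega_1)$, we show that the existence of a Mackey group topology is independent of ZFC.
\end{abstract}

\section{Introduction}\label{sect:intro}

At the centre of locally convex duality stands the theorem of Mackey and Arens. Among the locally convex topologies on a real vector space $E$ with a prescribed dual $E'$ there is a finest one, $\mu(E,E')$, and it is given by uniform convergence on the weak$^*$ compact absolutely convex subsets of $E'$ (cf.~\cite[Chapter~IV]{Schaefer}). Chasco, Mart\'{\i}n-Peinador, and Tarieladze asked what remains of this when vector spaces give way to abelian groups, functionals to characters, and convexity to quasi-convexity (cf.~\cite{CMT}). The question has two halves: does a finest topology exist, and if so, which compact quasi-convex sets of characters determine it? The second half led Dikranjan and Luk\'acs to study compact quasi-convex sets, and they showed that in most locally compact abelian groups such a set can be as thin as a convergent sequence (cf.~\cite{DL}).

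The first half was answered in the negative by Au{\ss}enhofer and, independently, by Gabriyelyan (cf.~\cite{Aus} and~\cite{GabAs}). For the second half, the natural candidate is the family of \emph{all} weakly compact quasi-convex sets. It gives the right answer for the $g$-barrelled groups, which are the main source of groups with a finest topology, and the wrong one for some groups of finite exponent. We refer to~\cite{AD} for a survey, and to~\cite{Huang} for recent work on the number of topologies with given characters.

All groups below are abelian, and all vector spaces are real. We write $\T=\R/\Z$. For $t$ in $\T$ or in $\R$, we let $\tn t$ be the distance from $t$ to the integers, and we put $\T_+=\{t\in\T\mid\tn t\le\frac14\}$. The group of continuous characters of $G$ is denoted by $\widehat G$. Its \emph{weak topology} is that of pointwise convergence on $G$.

\begin{definition}
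For $U\subseteq G$ and $A\subseteq\widehat G$, put
\[
U^\triangleright=\{\chi\in\widehat G\mid\chi(U)\subseteq\T_+\}
\quad\text{and}\quad
A^\triangleleft=\{x\in G\mid \chi(x)\in\T_+\text{ for all }\chi\in A\}.
\]
These sets $U$ and $A$ are \emph{quasi-convex} if $U=U^{\triangleright\triangleleft}$ and $A=A^{\triangleleft\triangleright}$, respectively. A Hausdorff group is \emph{locally quasi-convex} if it has a base of quasi-convex neighborhoods of $0$.
\end{definition}

\begin{definition}
Let $G$ be locally quasi-convex. A group topology on $G$ is \emph{compatible} if its group of continuous characters is $\widehat G$. The finest compatible locally quasi-convex topology, if there is one, is the \emph{Mackey topology} of $G$. We call $G$ a \emph{Mackey group} if it carries this topology, and \emph{$g$-barrelled} if all weakly compact subsets of $\widehat G$ are equicontinuous. The topology of uniform convergence on all weakly compact quasi-convex subsets of $\widehat G$ is denoted by $\tau_g$.
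\end{definition}

\begin{example}\label{ex:intro}
(a) A locally quasi-convex $g$-barrelled group is a Mackey group, and its topology is $\tau_g$. This applies to locally compact abelian groups, complete metrizable locally quasi-convex groups, and barrelled spaces (cf.~\cite{CMT}).

(b) The direct sum $\Z_5^{(\N)}$, with the topology induced by $\Z_5^\N$, is a Mackey group on which $\tau_g$ is discrete (cf.~\cite{BTV} and~\cite{ABDM}).

(c) A locally convex space that carries $\mu(E,E')$ need not be a Mackey group (cf.~\cite{GabMackey}). For instance, $C_p(X)$ is a Mackey group only when it is barrelled (cf.~\cite{GabCp}).
\end{example}

Every example known to us of a Mackey group that is not $g$-barrelled depends, like (b), on torsion in the character group. One might therefore hope that torsion is the only obstruction, and that the Mackey topology is $\tau_g$ for connected groups, or at least for locally convex spaces. Our main result shows that this is not so.

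\begin{Ltheorem}\label{thm:A}
There is a complete locally convex space $E$ such that:
\begin{enumerate}
\item[\rm(a)] $E$ is a Mackey group;
\item[\rm(b)] $\widehat E$ contains a weakly compact quasi-convex set that is not equicontinuous;
\item[\rm(c)] $E\times\ell_\infty$ admits no Mackey topology.
\end{enumerate}
In particular, $E$ is not $g$-barrelled, and its Mackey topology is strictly coarser than $\tau_g$.
\end{Ltheorem}

Theorem~\ref{thm:A} is proved in \S\ref{sect:main}, with no set-theoretic assumptions beyond ZFC. The construction is a linear analogue of Fedorchuk's method of resolutions (cf.~\cite{Fed}), steered by a diagonalization of length $\cont=2^{\aleph_0}$. Its building block is the quasi-convex sequence $\{5^{-n}\}$ found in~\cite{DL}.

The property of carrying $\mu(E,E')$ is preserved by products. De Leo asked when a product of Mackey groups is a Mackey group (cf.~\cite[Problem~8.82]{deLeo}), and Gabriyelyan gave a criterion for two factors by means of polar topologies (cf.~\cite{GabComp}). By Theorem~\ref{thm:A}, a product of two Mackey groups may have no Mackey topology at all, even if both are complete locally convex spaces. The next theorem, proved in \S\ref{sect:prod}, identifies the groups that are Mackey in a productive way. It holds for all locally quasi-convex groups.

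\begin{Ltheorem}\label{thm:B}
For a locally quasi-convex group $G$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ is $g$-barrelled;
\item[\rm(ii)] $G\times Y$ is a Mackey group for every $g$-barrelled locally quasi-convex group $Y$;
\item[\rm(iii)] $G\times Y$ is a Mackey group for every discrete group $Y$;
\item[\rm(iv)] $G\times\ell_\infty(I)$ is a Mackey group for every set $I$.
\end{enumerate}
The statements remain equivalent if ``is $g$-barrelled'' in {\rm(i)} is replaced by ``has a compatible $g$-barrelled locally quasi-convex topology'', and ``is a Mackey group'' in {\rm(ii)--(iv)} by ``admits a Mackey topology''.
\end{Ltheorem}

Thus, the $g$-barrelled locally quasi-convex groups form the largest class of Mackey groups that is closed under finite products and contains the discrete groups, or the Banach spaces.

Gabriyelyan asked which locally convex spaces are Mackey groups, and characterized them by families of compact sets (cf.~\cite[Problem~1.5]{GabComp}). Our last theorem, proved in \S\ref{sect:ind}, shows that ZFC does not settle this question even for one explicit space. Recall that $\omega_1$ is a \emph{precaliber of measure algebras} if, for every family $(S_\alpha)_{\alpha<\omega_1}$ of non-zero elements of a probability algebra, there is an uncountable $J\subseteq\omega_1$ such that all finite meets of the $S_\alpha$ with $\alpha\in J$ are non-zero. This is true under Martin's Axiom with $\cont>\aleph_1$, and false under the Continuum Hypothesis (cf.~\cite{DP}).

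\begin{Ltheorem}\label{thm:C}
Let $\Sigma$ be the space of countably supported elements of $\ell_\infty(\omega_1)$, and let $F$ be $\ell_1(\omega_1)$ with the topology $\mu(\ell_1(\omega_1),\Sigma)$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $F$ is a Mackey group;
\item[\rm(ii)] the group $F$ admits a Mackey topology;
\item[\rm(iii)] $\omega_1$ is a precaliber of measure algebras.
\end{enumerate}
In particular, {\rm(i)} and {\rm(ii)} are independent of ZFC.
\end{Ltheorem}

We do not obtain an intrinsic characterization of all Mackey groups, and our methods do not answer the following questions.

\begin{problem}
Does ZFC prove that there is a connected precompact Mackey group that is not $g$-barrelled?
\end{problem}

\begin{problem}
Is the square of a Mackey group always a Mackey group?
\end{problem}

\begin{problem}
Does ZFC prove that the space in Theorem~\ref{thm:A} can be chosen with density $\aleph_1$?
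\end{problem}

\section{Preliminaries: Admissible sets and Kronecker maps}\label{sect:prel}

In this section, we collect the tools that all three proofs share. Throughout, $G$ is locally quasi-convex. For $A\subseteq\widehat G$, put
\[
p_A(x)=\sup\{\tn{\chi(x)}\mid\chi\in A\}.
\]
This function is symmetric and subadditive, and it is continuous if and only if $A$ is equicontinuous. Recall that $t,2t,\dots,nt\in\T_+$ if and only if $\tn t\le\frac1{4n}$. It follows that the sets $\{p_A\le\frac1{4n}\}$ are quasi-convex, that polars of neighborhoods of $0$ are equicontinuous, and that a homomorphism $G\to\T$ that maps some set $\{p_A\le\delta\}$, $\delta>0$, into $\T_+$ is $p_A$-continuous.

\begin{definition}
A set $A\subseteq\widehat G$ is \emph{admissible} if every $p_A$-continuous homomorphism $G\to\T$ belongs to $\widehat G$.
\end{definition}

This notion depends only on the pair $(G,\widehat G)$. Passing to the closure of $A$ in the compact group $\operatorname{Hom}(G,\T)$ does not change $p_A$. Hence, every admissible set lies in a weakly compact admissible set. The next lemma is close to the criteria in~\cite{CMT} and~\cite{GabComp}; we include a proof.

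\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[\rm(a)] A set $A\subseteq\widehat G$ is admissible if and only if it is equicontinuous for some compatible locally quasi-convex topology.
\item[\rm(b)] $G$ is a Mackey group if and only if every admissible set is equicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A$ is equicontinuous for a compatible topology, then $p_A$ is continuous for it, and so $A$ is admissible. Conversely, let $A$ be admissible. The functions $p_{A\cup B}$, with $B\subseteq\widehat G$ finite, define a locally quasi-convex topology for which $A$ is equicontinuous and all members of $\widehat G$ are continuous. A continuous character $\theta$ of this topology is $p_{A\cup B}$-continuous for some $B=\{\chi_1,\dots,\chi_n\}$. The set
\[
N=\bigcap_{\delta>0}\overline{\{(\chi_1(x),\dots,\chi_n(x),\theta(x))\mid p_A(x)\le\delta\}}
\]
is a closed subgroup of $\T^n\times\T$ that meets $\{0\}\times\T$ trivially. So it is the graph of a character of a closed subgroup of $\T^n$, and there are $m_1,\dots,m_n\in\Z$ such that $t_{n+1}=\sum m_it_i$ on $N$. By compactness, $\theta-\sum m_i\chi_i$ is $p_A$-continuous. Therefore, $\theta\in\widehat G$.

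(b) Necessity follows from (a). For sufficiency, let $U$ be a quasi-convex neighborhood of $0$ in a compatible locally quasi-convex topology. By (a), $U^\triangleright$ is admissible, and thus equicontinuous. Hence, $U=U^{\triangleright\triangleleft}$ is a neighborhood of $0$ in $G$.
\end{proof}

\begin{definition}
Let $L$ be a zero-dimensional compact Hausdorff space. A weakly continuous map $\psi\colon L\to\widehat G$ is a \emph{Kronecker map} if the functions $\psi^*x\colon l\mapsto\psi(l)(x)$, where $x\in G$, are uniformly dense in $C(L,\T)$.
\end{definition}

\begin{example}\label{ex:beta}
Let $Y$ be $\ell_\infty(I)=C(\beta I)$, with either the norm or the discrete topology. Then $\psi(l)(y)=y(l)+\Z$ defines a Kronecker map $\beta I\to\widehat Y$, because the locally constant functions are dense in $C(\beta I,\T)$ and lift to $\R$.
\end{example}

\begin{lemma}\label{lem:kron}
The image of a Kronecker map $\psi\colon L\to\widehat G$ is admissible.
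\end{lemma}

\begin{proof}
We reproduce the classical computation of the dual of $C(L,\T)$. Let $\theta$ be $p_{\psi(L)}$-continuous. By density, $\theta(x)=\xi(\psi^*x)$ for a continuous character $\xi$ of $C(L,\T)$, and $\tn{\xi(f)}\le C\sup_l\tn{f(l)}$ for some constant $C$. For clopen $U\subseteq L$, define $n(U)\in\Z$ by $\xi(t1_U)=n(U)t$. The function $n$ is finitely additive.

If $U_1,\dots,U_k$ are disjoint and all $n(U_i)\ne0$, then evaluating $\xi$ at $t\sum\operatorname{sgn}(n(U_i))1_{U_i}$ for small $t$ gives $k\le C$. Choose such a family with $k$ maximal. Then $n$ vanishes on the clopen sets that miss $\bigcup U_i$, and in every finite clopen partition of $U_i$ exactly one piece has $n\neq0$. These pieces form an ultrafilter of clopen subsets of $U_i$, which converges to a point $l_i$. Consequently, $\xi(f)=\sum n(U_i)f(l_i)$ for locally constant $f$, and so for all $f$. Hence, $\theta=\sum n(U_i)\psi(l_i)\in\widehat G$.
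\end{proof}

The next proof writes a compact set as part of a difference of two Kronecker sets. This device is familiar in harmonic analysis (cf.~\cite{Saeki} and its references). The idea of playing two compatible topologies against each other goes back to~\cite{Aus} and~\cite{GabAs}.

\begin{proposition}\label{prop:carrier}
Let $G$ and $Y$ be locally quasi-convex, $\psi\colon L\to\widehat Y$ a Kronecker map, and $\varphi\colon L\to\widehat G$ weakly continuous. If $G\times Y$ admits a Mackey topology, then $\varphi(L)$ is admissible. If $G\times Y$ is a Mackey group, then $\varphi(L)$ is equicontinuous.
\end{proposition}

\begin{proof}
Both $(\varphi,\psi)$ and $(0,\psi)$ are Kronecker maps into $\widehat G\times\widehat Y$, as the elements of $\{0\}\times Y$ already show. Their images $A$ and $A'$ are admissible by Lemma~\ref{lem:kron}. By Lemma~\ref{lem:adm}(a), they are equicontinuous for the Mackey topology of $G\times Y$, if it exists, and then so is $\varphi(L)\times\{0\}\subseteq A-A'$. This gives the second statement, and shows that $\varphi(L)\times\{0\}$ is admissible. Composing with the projection onto $G$, one sees that $\varphi(L)$ is admissible.
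\end{proof}

A locally convex space $E$ is a locally quasi-convex group, and $f\mapsto f+\Z$ is an isomorphism of $E'$ onto $\widehat E$ (cf.~\cite[\S2]{Ban}). We identify the two groups, and use the following standard facts.

\begin{lemma}\label{lem:lcs}
\begin{enumerate}
\item[\rm(a)] A subset of $E'$ is equicontinuous as a set of characters if and only if it is so as a set of functionals.
\item[\rm(b)] A subset of $E'$ is weakly compact in $\widehat E$ if and only if it is weak$^*$ compact.
\item[\rm(c)] If $K$ is weak$^*$ compact in the dual of a Banach space, then every point of its weak$^*$ closed absolutely convex hull is $\int_Kk\,d\nu(k)$ for some signed Radon measure $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $U$ is balanced and $f(U)+\Z\subseteq\T_+$, then $|f|\le\frac14$ on $U$ by connectedness.

(b) The two topologies agree on weak$^*$ bounded sets. If $K$ is weakly compact in $\widehat E$ and $x\in E$, then $\{f(x)\mid f\in K\}$ is compact in the Bohr topology of $\R$. By Glicksberg's theorem, it is compact in $\R$ (cf.~\cite{Glicksberg}), and so $K$ is weak$^*$ bounded.

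(c) The integrals with $\|\nu\|\le1$ form a weak$^*$ compact absolutely convex set containing $K$.
\end{proof}

For the rest of the paper, put
\[
\Lambda=\{0\}\cup\{\pm5^{-n}\mid n\ge0\}\subseteq\R.
\]
This is a countable compact set, closed under multiplication. The two parts of the next lemma say that $\Lambda$ behaves like a sparse set at the scale $\frac14$, and like an interval at the scale $\frac1{10}$.

\begin{lemma}\label{lem:Lambda}
Let $y\in\R$.
\begin{enumerate}
\item[\rm(a)] If $y\notin\Lambda$, then there is $\eta\in\R$ such that $\tn{\eta\lambda}\le\frac14$ for all $\lambda\in\Lambda$, and $\tn{\eta y}>\frac14$.
\item[\rm(b)] If $\delta\le\frac1{10}$ and $\tn{\lambda y}\le\delta$ for all $\lambda\in\Lambda$, then $|y|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|y|>1$, take $\eta=\min\{\frac14,\frac1{2|y|}\}$. Otherwise, $\frac y5+\Z$ lies outside the image of $\frac15\Lambda$ in $\T$. That image, $\{0\}\cup\{\pm5^{-(n+1)}\mid n\ge0\}$, is quasi-convex in $\T$ by~\cite[Theorem~C]{DL}. So $\eta=\frac m5$ works for some $m\in\Z$.

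(b) If $|y|>\frac1{10}$, then $\frac1{10}<5^{-n}|y|\le\frac12$ for some $n\ge0$, contrary to the hypothesis. Thus, $|y|=\tn y\le\delta$.
\end{proof}

\section{A locally convex Mackey group that is not $g$-barrelled}\label{sect:main}

In this section, we prove Theorem~\ref{thm:A}. The elements of $E$ are families of functions on the Cantor set, indexed by the nodes of a tree, and its characters are families of atomic measures. The function at a node $s$ may oscillate at a point $z$, in a way dictated by the function at the node $sz$. We first describe the space for an arbitrary choice of these oscillations. We then choose them so that every admissible set has only countably many atoms at each node.

Let $\Delta$ be the Cantor set, $M(\Delta)=C(\Delta)'$ the space of signed Borel measures on it, and $D\subseteq\Delta$ a countable dense set. Fix a sequence $(\lambda_i,c_i)_{i\ge1}$ in which every element of $\Lambda\times D$ occurs infinitely often.

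A \emph{node} is a finite sequence $s$ of points of $\Delta$. Its length is $|s|$, and $sz$ is the node obtained by appending $z\in\Delta$. A \emph{pattern at $z$} is a sequence $(W_i)_{i\ge1}$ of pairwise disjoint clopen subsets of $\Delta$ that miss $z$, such that each neighborhood of $z$ contains all but finitely many $W_i$. In the \emph{zero pattern}, all $W_i$ are empty. A \emph{system} assigns to every non-empty node $t=sz$ a pattern $(W_i^t)$ at $z$.

Fix a system for the moment. For a bounded function $g$ on $\Delta$ and $\mu\in M(\Delta)$, put
\[
P_tg=\sum_i\lambda_i\,g(c_i)\,1_{W_i^t}
\quad\text{and}\quad
\Phi_t\mu=\sum_i\lambda_i\,\mu(W_i^t)\,\delta_{c_i}.
\]
Both operators have norm at most $1$, and $\int P_tg\,d\mu=\int g\,d\Phi_t\mu$. The measure $\Phi_t\mu$ is concentrated on $D$. For $t=sz$, the function $P_tg$ vanishes at $z$ and is locally constant on $\Delta\setminus\{z\}$.

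For $n\ge0$, let $X_n$ consist of all families $u=(u_s)$ of bounded real functions on $\Delta$, indexed by the nodes, such that:
\begin{enumerate}
\item[(X1)] $u_s=0$ for $|s|>n$, and for each $\varepsilon>0$ only finitely many $s$ satisfy $\|u_s\|_\infty>\varepsilon$;
\item[(X2)] for every node $s$ and every $z\in\Delta$, the function $u_s-P_{sz}u_{sz}$ is continuous at $z$.
\end{enumerate}
With the norm $\|u\|=\sup_s\|u_s\|_\infty$, this is a Banach space. Put $X_{-1}=\{0\}$ and $X=\bigcup_nX_n$. By (X2), $u_s$ is continuous at each $z$ with $u_{sz}=0$. So $u_s$ has only countably many discontinuities, and is a Borel function.

For a node $s$ and $f\in C(\Delta)$, define $u=[s,f]$ as follows: $u_s=f$; $u_r=P_{rz}u_{rz}$ whenever $rz$ is an initial segment of $s$; and $u_r=0$ if $r$ is not an initial segment of $s$. Then $[s,f]\in X_{|s|}$, and its norm is $\|f\|_\infty$.

\begin{lemma}\label{lem:X}
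The map $u\mapsto(u_s)_{|s|=n}$ sends $X_n$ onto $c_0(\Delta^n,C(\Delta))$, and its kernel is $X_{n-1}$. The elements $[s,f]$ with $|s|\le n$ span a dense subspace of $X_n$.
\end{lemma}

\begin{proof}
The map takes values in $c_0(\Delta^n,C(\Delta))$ by (X1) and (X2), and its kernel is clearly $X_{n-1}$. Since $X_n$ is complete, surjectivity follows once every finitely supported family $(u_s)_{|s|=n}$ is extended to an element of $X_n$ of the same norm.

Suppose that the $u_t$ with $|t|=m+1$ have been defined, and that only finitely many are non-zero. Given $r$ with $|r|=m$, let $z_1,\dots,z_k$ be the points for which $u_{rz_j}\ne0$. Choose disjoint clopen neighborhoods $V_j$ of $z_j$, and put $u_r=\sum_j1_{V_j}P_{rz_j}u_{rz_j}$. The function $u_r-P_{rz_j}u_{rz_j}$ vanishes near $z_j$, and $u_r$ is locally constant at all other points. So (X2) holds at $r$, and the norm has not increased. Descending to $m=0$ gives the extension.

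By induction, the closed span of the $[s,f]$ with $|s|\le n$ contains the kernel $X_{n-1}$. It also has dense image under our map, which is open. Hence, it equals $X_n$.
\end{proof}

Let $X'$ be the space of linear functionals on $X$ that are bounded on each $X_n$. Its weak$^*$ topology is that of pointwise convergence on $X$. For a family $a=(a_s)$ in $M(\Delta)$, indexed by the nodes, define measures $\tilde a_s$ recursively by
\begin{equation}\label{eq:tilde}
\tilde a_\emptyset=a_\emptyset
\quad\text{and}\quad
\tilde a_{sz}=a_{sz}+\Phi_{sz}\tilde a_s .
\end{equation}
Note that $\tilde a_s$ depends only on the patterns at the initial segments of $s$, and that $\tilde a_s-a_s$ is concentrated on $D$.

\begin{lemma}\label{lem:dual}
The formula $a(u)=\sum_s\int u_s\,da_s$ identifies $X'$ with the space of all families $a=(a_s)$ in $M(\Delta)$ such that $\sum_{|s|=n}\|a_s\|<\infty$ for every $n$. Moreover,
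\begin{equation}\label{eq:pair}
a([s,f])=\int f\,d\tilde a_s .
\end{equation}
\end{lemma}

\begin{proof}
Each such family defines an element of $X'$, and (\ref{eq:pair}) follows by applying $\int P_tg\,d\mu=\int g\,d\Phi_t\mu$ along the initial segments of $s$. By (\ref{eq:pair}) and (\ref{eq:tilde}), the functional determines the family.

Let $a\in X'$, and suppose that $(a_s)_{|s|<n}$ represents $a$ on $X_{n-1}$. The functional $u\mapsto a(u)-\sum_{|s|<n}\int u_s\,da_s$ is bounded on $X_n$ and vanishes on $X_{n-1}$. By Lemma~\ref{lem:X}, it factors through $c_0(\Delta^n,C(\Delta))$, and so it is given by a summable family $(a_s)_{|s|=n}$. The lemma follows by induction.
\end{proof}

Put
\[
H=\{a\in X'\mid a_s\text{ is purely atomic for every node }s\}.
\]
Equivalently, $a\in H$ if and only if every $\tilde a_s$ is purely atomic. As a set of families of measures, $H$ does not depend on the system, and $|H|=\cont$. It contains the evaluations $e_{s,b}\colon u\mapsto u_s(b)$, and so it separates the points of $X$.

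We turn to the choice of the system. Call a sequence $(a^k)$ in $H$ \emph{nodewise bounded} if $\sup_k\|a^k_s\|<\infty$ for every $s$. By (\ref{eq:tilde}), this is equivalent to the same condition on the $\tilde a^k_s$, for any system. The first step is to show that countably many patterns suffice to make a subsequence converge.

\begin{lemma}\label{lem:freeze}
Suppose that patterns have been assigned to the nodes in a set $T$, and let $(a^k)$ be a nodewise bounded sequence in $H$. There are a subsequence of $(a^k)$ and a countable set $R$ of nodes such that:
\begin{enumerate}
\item[\rm(a)] $R$ is closed under initial segments, and contains every $s$ for which some $a^k_s\neq0$;
\item[\rm(b)] for every system that extends the given assignment and has the zero pattern at each non-empty node of $R\setminus T$, and for every node $s$, the measures $\tilde a^k_s$ are weak$^*$ convergent along the subsequence.
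\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the countable set of initial segments of those $s$ for which some $a^k_s\ne0$. We define countable sets $R_n\subseteq\Delta^n$, starting with $R_0=\{\emptyset\}$. Once $R_0,\dots,R_n$ are defined, give their non-empty members outside $T$ the zero pattern. This determines $\tilde a^k_r$ for all $r\in R_n$. Pass to a subsequence along which, for each $r\in R_n$, both $\tilde a^k_r$ and the variations $|\tilde a^k_r|$ are weak$^*$ convergent. Let $\rho_r$ be the limit of the variations, and put
\[
R_{n+1}=\{rz\mid r\in R_n,\text{ and }\rho_r(\{z\})>0\text{ or }rz\in N\}.
\]
Let $R=\bigcup R_n$, and take a diagonal subsequence. Then (a) holds, and (b) holds for $s\in R$.

Every node outside $R$ extends a node $t=rz\notin R$ with $r\in R$. All $a^k$ vanish at $t$ and at its extensions, so $\tilde a^k_t=\Phi_t\tilde a^k_r$. Given $\varepsilon>0$, there is a clopen $V\ni z$ with $\rho_r(V)<\varepsilon$, because $\rho_r(\{z\})=0$. Then $|\tilde a^k_r|(V)<\varepsilon$ for large $k$. Only finitely many $W^t_i$ are not contained in $V$, and for each of them $\tilde a^k_r(W_i^t)$ converges. Therefore, $(\tilde a^k_t)$ is Cauchy in norm, whatever the pattern at $t$ is. By (\ref{eq:tilde}), the same holds at every extension of $t$.
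\end{proof}

The second step is a gliding hump argument, which uses one new pattern to make the subsequence oscillate in a prescribed way.

\begin{lemma}\label{lem:hump}
Let $\mu_k\to\mu$ weak$^*$ in $M(\Delta)$. Let $x_k$ be distinct points of $\Delta\setminus\{z\}$ such that $x_k\to z$ and $\mu_k(\{x_k\})\to w$. Then there are a subsequence $(\mu_{k_j})$ and a pattern at $z$ whose operator $\Phi$ satisfies
\[
\|\Phi\mu_{k_j}-w\lambda_j\delta_{c_j}-\Phi\mu\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Suppose that $k_i$ and $W_i$ have been chosen for $i<j$, and put $\nu_j=|\mu|+\sum_{i<j}|\mu_{k_i}|$. Choose $k_j$, larger than the previous indices, such that
\[
x_{k_j}\notin\bigcup_{i<j}W_i,\qquad
\nu_j(\{x_{k_j}\})<2^{-j},\qquad
\sum_{i<j}|\mu_{k_j}(W_i)-\mu(W_i)|<2^{-j}.
\]
Next, choose a clopen $W_j\ni x_{k_j}$ of diameter less than $2^{-j}$ that misses $z$ and the previous $W_i$, and satisfies
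\[
\nu_j(W_j)<2^{-j}\quad\text{and}\quad|\mu_{k_j}(W_j)-\mu_{k_j}(\{x_{k_j}\})|<2^{-j}.
\]
Then $(W_j)$ is a pattern at $z$, and the norm in the statement is at most
\[
\sum_{i<j}|\mu_{k_j}(W_i)-\mu(W_i)|+|\mu_{k_j}(W_j)-\mu(W_j)-w|+\sum_{i>j}\nu_i(W_i).
\]
This is bounded by $4\cdot2^{-j}+|\mu_{k_j}(\{x_{k_j}\})-w|$, which tends to $0$.
\end{proof}

A \emph{task} consists of a node $s$, a nodewise bounded sequence $(a^k)$ in $H$, and a sequence of distinct points $x_k\in\Delta\setminus D$ with uncountable closure, such that $\inf_k|a^k_s(\{x_k\})|>0$. This notion does not depend on the system, and there are $\cont$ tasks.

\begin{proposition}\label{prop:system}
There is a system for which every task has a node $t$ and a number $w\ne0$ with the following property. For each $(\lambda,c)\in\Lambda\times D$, there are sequences of indices $(k_j)$ and $(l_j)$ such that
\[
(a^{k_j}-a^{l_j})([r,f])\longrightarrow w\lambda\,e_{t,c}([r,f])
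\]
for every node $r$ and every $f\in C(\Delta)$.
\end{proposition}

\begin{proof}
Enumerate the tasks in order type $\cont$. At each stage, we assign patterns to countably many new nodes, and we never alter them afterwards. When a given task is reached, the set $T$ of nodes that have a pattern is therefore of cardinality less than $\cont$.

The closure of $\{x_k\}$ has cardinality $\cont$. So it contains a point $z$, different from all $x_k$, such that $t=sz\notin T$. After passing to a subsequence, $x_k\to z$ and $a^k_s(\{x_k\})\to w\ne0$. Apply Lemma~\ref{lem:freeze} to $T\cup\{t\}$, with the zero pattern placed provisionally at $t$. Pass to the subsequence it provides, and assign the zero pattern to the non-empty nodes of $R\setminus(T\cup\{t\})$.

Since $s\in R$, the measures $\mu_k=\tilde a^k_s$ are now determined, and they are weak$^*$ convergent. Since $x_k\notin D$, one has $\mu_k(\{x_k\})=a^k_s(\{x_k\})\to w$. Assign to $t$ the pattern given by Lemma~\ref{lem:hump}, in place of the provisional one. After passing to the subsequence from that lemma and renumbering it,
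\begin{equation}\label{eq:hump}
\Phi_t\mu_k-w\lambda_k\delta_{c_k}\quad\text{converges in norm.}
\end{equation}
This ends the stage. When all tasks have been treated, give the remaining nodes the zero pattern.

We verify the conclusion for the task above. Let $\bar a^k_r$ be the measures that (\ref{eq:tilde}) produces from $a^k$ when, in the final system, the pattern at $t$ is replaced by the zero pattern. By Lemma~\ref{lem:freeze}(b), $(\bar a^k_r)_k$ is weak$^*$ convergent for every $r$. Put
\[
b^k=a^k-w\lambda_ke_{t,c_k}.
\]
If $r$ does not extend $t$, then $\tilde b^k_r=\bar a^k_r$. If $r$ extends or equals $t$, then (\ref{eq:tilde}) gives
\[
\tilde b^k_r=\bar a^k_r+\Psi_r(\Phi_t\mu_k-w\lambda_k\delta_{c_k}),
\]
where $\Psi_r$ is the composition of the operators $\Phi$ at the nodes after $t$ up to $r$, and $\Psi_t$ is the identity. Since $\Psi_r$ is norm continuous, (\ref{eq:hump}) shows that $(\tilde b^k_r)_k$ is weak$^*$ convergent in both cases. By (\ref{eq:pair}), $b^k([r,f])$ converges for all $r$ and $f$.

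It remains to choose $k_j\to\infty$ with $(\lambda_{k_j},c_{k_j})=(\lambda,c)$, and $l_j\to\infty$ with $\lambda_{l_j}=0$. Then $a^{k_j}-a^{l_j}=b^{k_j}-b^{l_j}+w\lambda e_{t,c}$, and the claim follows.
\end{proof}

From now on, the system is the one from Proposition~\ref{prop:system}, and
\[
E=(X,\mu(X,H)).
\]
Thus, $\widehat E=E'=H$. For a node $t$ and $w\ne0$, put
\[
K_{t,w}=\{w\lambda\,e_{t,c}\mid\lambda\in\Lambda,\ c\in D\}.
\]

\begin{lemma}\label{lem:ghost}
No set $K_{t,w}$ is admissible.
\end{lemma}

\begin{proof}
If $p_{K_{t,w}}(u)=\delta\le\frac1{10}$, then $|wu_t(c)|\le\delta$ for all $c\in D$ by Lemma~\ref{lem:Lambda}(b). The same bound holds at every point of continuity of $u_t$, and so outside a countable set. Let $m$ be an atomless probability measure on $\Delta$. Then $u\mapsto\int u_t\,dm$ is $p_{K_{t,w}}$-continuous. This functional lies in $X'\setminus H$, and distinct linear functionals define distinct characters.
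\end{proof}

\begin{proposition}\label{prop:atoms}
If $A\subseteq H$ is admissible, then for every node $s$ there is a countable set on which all the measures $a_s$, $a\in A$, are concentrated.
\end{proposition}

\begin{proof}
The set $A$ lies in a weakly compact set. By Lemma~\ref{lem:lcs}(b) and the Banach--Steinhaus theorem, it is uniformly bounded on the unit ball of each $X_n$. In particular, every sequence in $A$ is nodewise bounded, by (\ref{eq:pair}).

Suppose that the statement fails for $s$. For some $\varepsilon>0$, there are uncountably many $x\in\Delta\setminus D$ such that $|a_s(\{x\})|\ge\varepsilon$ for some $a\in A$. Choose a sequence of distinct points $x_k$ that is dense among them, and corresponding elements $a^k\in A$. These data form a task. Let $t$ and $w$ be as in Proposition~\ref{prop:system}.

By uniform boundedness and Lemma~\ref{lem:X}, the convergence in that proposition holds at every $u\in X$. So $K_{t,w}$ lies in the weak$^*$ closure of $A-A$, and $p_{K_{t,w}}\le2p_A$. Hence, $K_{t,w}$ is admissible, contrary to Lemma~\ref{lem:ghost}.
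\end{proof}

\begin{lemma}\label{lem:complete}
The space $E$ is complete.
\end{lemma}

\begin{proof}
The closed absolutely convex hull in $X'$ of a weak$^*$ null sequence $(a^k)$ in $H$ is the weak$^*$ compact set of all sums $\sum\alpha_ka^k$ with $\sum|\alpha_k|\le1$. These sums belong to $H$, because $(\tilde a^k_s)_k$ is bounded for each $s$, and norm limits of purely atomic measures are purely atomic. So weak$^*$ null sequences in $H$ are equicontinuous. By Grothendieck's completeness theorem (cf.~\cite[IV.6.2]{Schaefer}), it suffices to show that a linear functional $\xi$ on $H$ that sends weak$^*$ null sequences to null sequences is given by an element of $X$.

Put $u_s(b)=\xi(e_{s,b})$. A sequence $\alpha_ke_{s_k,b_k}$ is weak$^*$ null in each of three cases: when $\alpha_k\to0$; when $|s_k|\to\infty$; and when the $s_k$ are distinct and $\alpha_k=1$. These show that each $u_s$ is bounded, and that (X1) holds for some $n$. If $b_k\to z$, then the functionals
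\[
v\longmapsto(v_s-P_{sz}v_{sz})(b_k)-v_s(z)
\]
are finite combinations of evaluations, and they form a weak$^*$ null sequence by (X2). Applying $\xi$ shows that $u$ satisfies (X2). Thus, $u\in X$. Finally, each $a\in H$ has countably many atoms in all, and so is the weak$^*$ limit of a sequence of finite combinations of evaluations. Hence, $\xi(a)=a(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Completeness is Lemma~\ref{lem:complete}.

(a) By Lemma~\ref{lem:adm}(b), it suffices to show that every weakly compact admissible set $A$ is equicontinuous. Let $\Gamma$ be the weak$^*$ closed absolutely convex hull of $A$ in $X'$. It is weak$^*$ compact, because $A$ is uniformly bounded on the unit ball of each $X_n$. We show that $\Gamma\subseteq H$.

Fix a node $s$. By (\ref{eq:pair}), the linear map $a\mapsto\tilde a_s$ is weak$^*$ continuous, so $B=\{\tilde a_s\mid a\in A\}$ is weak$^*$ compact in $M(\Delta)$. By Proposition~\ref{prop:atoms}, all members of $B$ are concentrated on one countable set $N\supseteq D$. Let $g\in\Gamma$. By Lemma~\ref{lem:lcs}(c), $\tilde g_s=\int_B\mu\,d\nu(\mu)$ for a signed Radon measure $\nu$ on $B$. If $Z\subseteq\Delta\setminus N$ is closed, then $1_Z$ is the pointwise limit of a bounded sequence of continuous functions, and dominated convergence gives
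\[
\tilde g_s(Z)=\int_B\mu(Z)\,d\nu(\mu)=0 .
\]
By regularity, $\tilde g_s$ is concentrated on $N$. As $s$ was arbitrary, $g\in H$. Therefore, $\Gamma$ is a weak$^*$ compact absolutely convex subset of $H$, and $A$ is equicontinuous for $\mu(X,H)$.

(b) Put $K=K_{\emptyset,1}$, and
\[
Q=\{a\in X'\mid\tn{a(u)}\le\tfrac14\text{ for all }u\in K^\triangleleft\}.
\]
The set $K^\triangleleft$ contains the ball $\{u\in X\mid\|u\|\le\frac14\}$. So $|a(u)|\le\|u\|$ for all $a\in Q$ and $u\in X$. Since $Q$ is weak$^*$ closed in $X'$, it is weak$^*$ compact. We show that $Q\subseteq H$.

Let $a\in Q$, let $s$ be a node, and let $U\subseteq\Delta$ be clopen. Since $\Lambda$ is closed under multiplication, all components of $v=[s,1_U]$ take values in $\Lambda$. Thus, whenever $\eta\in\R$ satisfies $\tn{\eta\lambda}\le\frac14$ for all $\lambda\in\Lambda$, one has $\eta v\in K^\triangleleft$, and so $\tn{\eta a(v)}\le\frac14$. By Lemma~\ref{lem:Lambda}(a),
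\[
\tilde a_s(U)=a(v)\in\Lambda .
\]
Every Borel set can be approximated in measure by clopen sets, and $\Lambda$ is closed. Hence, all values of $\tilde a_s$ lie in the countable set $\Lambda$. The values of a measure with a non-zero atomless part fill an interval, so $\tilde a_s$ is purely atomic. This proves that $a\in H$.

Consequently, $Q=K^{\triangleleft\triangleright}$ is a weakly compact quasi-convex subset of $\widehat E$. It contains $K$, which is not admissible by Lemma~\ref{lem:ghost}. So $Q$ is not equicontinuous.

(c) An enumeration of the countable set $K\subseteq Q$ extends to a weakly continuous map $\varphi\colon\beta\N\to Q$. If $E\times\ell_\infty$ admitted a Mackey topology, then $K$ would be admissible by Example~\ref{ex:beta} and Proposition~\ref{prop:carrier}. This contradicts Lemma~\ref{lem:ghost}.

For the last statement, the topology of $E$ is that of uniform convergence on the polars of its neighborhoods of $0$. These polars are weakly compact and quasi-convex, so the topology is coarser than $\tau_g$. By (b), it is strictly coarser.
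\end{proof}

\section{Products of Mackey groups}\label{sect:prod}

In this section, we deduce Theorem~\ref{thm:B} from Proposition~\ref{prop:carrier}. The product in Theorem~\ref{thm:A}(c) failed to have a Mackey topology because $\ell_\infty$ supplies the Kronecker maps that $E$ lacks. The same happens in general.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) $\Rightarrow$ (ii): A weakly compact subset of $\widehat G\times\widehat Y$ lies in the product of its two projections, which is equicontinuous. So $G\times Y$ is $g$-barrelled. Admissible sets lie in weakly compact ones, and thus $G\times Y$ is a Mackey group by Lemma~\ref{lem:adm}(b).

(ii) $\Rightarrow$ (iii), (iv): Discrete groups are clearly $g$-barrelled. So are Banach spaces, by Lemma~\ref{lem:lcs} and the Banach--Steinhaus theorem.

(iii), (iv) $\Rightarrow$ (i): Let $I$ be the set $\widehat G$, and let $Y$ be $\ell_\infty(I)$ with the discrete or the norm topology, respectively. Every non-empty weakly compact $K\subseteq\widehat G$ is a continuous image of $\beta I$. By Example~\ref{ex:beta} and Proposition~\ref{prop:carrier}, $K$ is equicontinuous.

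We turn to the second version. If $\nu$ is a compatible $g$-barrelled locally quasi-convex topology on $G$, and $Y$ is as in (ii), then $(G,\nu)\times Y$ is a Mackey group by the above. Its topology is therefore the Mackey topology of $G\times Y$.

Conversely, suppose that $G\times Y$ admits a Mackey topology for one of the two groups $Y$ just used. By Proposition~\ref{prop:carrier}, every weakly compact $K\subseteq\widehat G$ is admissible. The functions $p_K$ define a locally quasi-convex topology on $G$ for which all such $K$ are equicontinuous. Finite unions of compact sets are compact, so each continuous character of this topology is $p_K$-continuous for a single $K$, and belongs to $\widehat G$. Hence, the topology is compatible and $g$-barrelled.
\end{proof}

\begin{example}
Let $G$ be a Mackey group that is not $g$-barrelled, such as the space $E$ or the group in Example~\ref{ex:intro}(b). A compatible $g$-barrelled locally quasi-convex topology on $G$ would be its Mackey topology, so there is none. By Theorem~\ref{thm:B}, $G\times Y$ admits no Mackey topology for some discrete $Y$. Thus, a locally quasi-convex group with an open Mackey subgroup need not admit a Mackey topology.
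\end{example}

\section{The space $\ell_1(\omega_1)$ with countably supported functionals}\label{sect:ind}

In this section, we prove Theorem~\ref{thm:C}. We have $\widehat F=\Sigma$, and on bounded subsets of $\Sigma$ the weak$^*$ topology is that of coordinatewise convergence. The link between precalibers and measures on compact sets of countably supported functions is well known (cf.~\cite{KvM} and~\cite{DP}). What we add is that $F$, being isomorphic to its square, supplies its own Kronecker maps.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) $\Rightarrow$ (ii) is clear.

(iii) $\Rightarrow$ (i): Let $K\subseteq\Sigma$ be weak$^*$ compact, and let $\nu$ be a signed Radon measure on $K$. Suppose that $\{k\in K\mid k(\alpha)\neq0\}$ has positive $|\nu|$-measure for uncountably many $\alpha$. For each such $\alpha$, choose a compact subset of positive measure. By (iii) and compactness, uncountably many of these subsets have a common point, which is impossible in $\Sigma$. Therefore, $\int_Kk\,d\nu(k)$ has countable support.

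By Lemma~\ref{lem:lcs}(c), the weak$^*$ closed absolutely convex hull of $K$ in $\ell_\infty(\omega_1)$ lies in $\Sigma$. This hull is weak$^*$ compact, so $K$ is equicontinuous. Hence, $F$ is $g$-barrelled, and so it is a Mackey group.

(ii) $\Rightarrow$ (iii): Suppose that a family $(S_\alpha)_{\alpha<\omega_1}$ witnesses the failure of (iii). Regard the $S_\alpha$ as clopen subsets of the Stone space $Z$ of the algebra, and its measure as a Radon probability $m$ on $Z$. Then $m(S_\alpha)>0$ for all $\alpha$, and each $z\in Z$ lies in $S_\alpha$ for only countably many $\alpha$. Put $k_z=(1_{S_\alpha}(z))_{\alpha<\omega_1}$. The set $K=\{k_z\mid z\in Z\}$ is a zero-dimensional weak$^*$ compact subset of $\Sigma$. Let $L=\Lambda\times K$, and define $\varphi\colon L\to\Sigma$ by $\varphi(\lambda,k)=\lambda k$.

For a clopen $V\subseteq\Lambda$ and a finite $J\subseteq\omega_1$, put
\[
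U_{V,J}=V\times\{k\in K\mid k(\alpha)=1\text{ for all }\alpha\in J\}.
\]
There are $\aleph_1$ pairs $(V,J)$, and each point of $L$ lies in $U_{V,J}$ for only countably many of them. After indexing the pairs by $\omega_1$, we obtain a weak$^*$ continuous map
\[
\psi\colon L\longrightarrow\Sigma,\qquad\psi(l)=(1_{U_{V,J}}(l))_{(V,J)}.
\]
The functions $1_{U_{V,J}}$ span a unital subalgebra of $C(L)$ that separates points. It is dense by the Stone--Weierstrass theorem. As $L$ is zero-dimensional, it follows that $\psi$ is a Kronecker map into $\widehat F$.

The dual pairs $(F\times F,\Sigma\times\Sigma)$ and $(F,\Sigma)$ are isomorphic. So, by (ii), $F\times F$ admits a Mackey topology, and $\varphi(L)$ is admissible by Proposition~\ref{prop:carrier}. On the other hand, if $p_{\varphi(L)}(x)=\delta\le\frac1{10}$, then $|k(x)|\le\delta$ for all $k\in K$ by Lemma~\ref{lem:Lambda}(b). Consequently, the functional
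\[
x\longmapsto\int_Zk_z(x)\,dm(z)=\sum_{\alpha<\omega_1}m(S_\alpha)\,x(\alpha)
\]
is $p_{\varphi(L)}$-continuous. It does not belong to $\Sigma$, because all $m(S_\alpha)$ are positive. This contradiction completes the proof.
\end{proof}

\begin{example}
Assume the Continuum Hypothesis, and write $[0,1]=\{y_\beta\mid\beta<\omega_1\}$. For each $\alpha$, choose a compact set $S_\alpha$ of positive Lebesgue measure that misses $\{y_\beta\mid\beta<\alpha\}$. No uncountable subfamily has a common point, so (iii) fails, and $F$ admits no Mackey topology. Under Martin's Axiom with $\cont>\aleph_1$, the same space is a $g$-barrelled Mackey group.
\end{example}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Aus}
L.~Au{\ss}enhofer.
On the non-existence of the Mackey topology for locally quasi-convex groups.
{\em Forum Math.}, 30:1119--1127, 2018.

\bibitem{ABDM}
L.~Au{\ss}enhofer, D.~de la Barrera Mayoral, D.~Dikranjan, and E.~Mart\'{\i}n-Peinador.
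``Varopoulos paradigm'': Mackey property vs.\ metrizability in topological groups.
arXiv:1603.03892, 2016.

\bibitem{AD}
L.~Au{\ss}enhofer and D.~Dikranjan.
Mackey groups and Mackey topologies.
{\em Dissertationes Math.}, 567, 2021.

\bibitem{Ban}
W.~Banaszczyk.
{\em Additive subgroups of topological vector spaces}.
Lecture Notes in Mathematics 1466. Springer, Berlin, 1991.

\bibitem{BTV}
F.~G.~Bonales, F.~J.~Trigos-Arrieta, and R.~Vera Mendoza.
A Mackey-Arens theorem for topological Abelian groups.
{\em Bol. Soc. Mat. Mexicana (3)}, 9:79--88, 2003.

\bibitem{CMT}
M.~J.~Chasco, E.~Mart\'{\i}n-Peinador, and V.~Tarieladze.
On Mackey topology for groups.
{\em Studia Math.}, 132:257--284, 1999.

\bibitem{DL}
D.~Dikranjan and G.~Luk\'acs.
Locally compact abelian groups admitting non-trivial quasi-convex null sequences.
arXiv:0901.0132, 2009.

\bibitem{DP}
M.~D\v{z}amonja and G.~Plebanek.
Precalibre pairs of measure algebras.
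{\em Topology Appl.}, 144:67--94, 2004.

\bibitem{Fed}
V.~V.~Fedorchuk.
Bicompacta with noncoinciding dimensionalities.
{\em Soviet Math. Dokl.}, 9:1148--1150, 1968.

\bibitem{GabCp}
S.~Gabriyelyan.
A characterization of barrelledness of $C_p(X)$.
{\em J. Math. Anal. Appl.}, 439:364--369, 2016.

\bibitem{GabMackey}
S.~Gabriyelyan.
On the Mackey topology for abelian topological groups and locally convex spaces.
{\em Topology Appl.}, 211:11--23, 2016.

\bibitem{GabAs}
S.~Gabriyelyan.
A locally quasi-convex abelian group without Mackey topology.
arXiv:1708.06107, 2017.

\bibitem{GabComp}
S.~Gabriyelyan.
Compatible group topologies on a locally quasi-convex abelian group and the Mackey group problem.
arXiv:2204.04389, 2022.

\bibitem{Glicksberg}
I.~Glicksberg.
Uniform boundedness for groups.
{\em Canad. J. Math.}, 14:269--276, 1962.

\bibitem{Huang}
Z.~Huang.
The size of the poset of compatible locally quasi-convex topologies on locally compact abelian groups.
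arXiv:2610.12116, 2026.

\bibitem{KvM}
K.~Kunen and J.~van Mill.
Measures on Corson compact spaces.
{\em Fund. Math.}, 147:61--72, 1995.

\bibitem{deLeo}
L.~de Leo.
{\em Weak and strong topologies in topological abelian groups}.
PhD thesis, Universidad Complutense de Madrid, 2008.

\bibitem{Saeki}
S.~Saeki.
On the sum of two Kronecker sets.
{\em Illinois J. Math.}, 19:127--130, 1975.

\bibitem{Schaefer}
H.~H.~Schaefer.
{\em Topological vector spaces}.
Graduate Texts in Mathematics 3. Springer, New York, 1971.

\end{thebibliography}
}

\end{document}
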